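\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\sH}{\mathscr H}
\newcommand{\sV}{\mathscr V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\wh}{\widehat}
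\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\FP}{FP}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Heat kernels in equiregular sub-Riemannian limits]
{Heat kernels on forms in the sub-Riemannian limit of an equiregular distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, uniformly in time, the heat kernel on differential forms as a Riemannian metric degenerates to an equiregular sub-Riemannian structure of any step. The hypothesis is that the cohomology of the osculating algebras has constant dimension and a single weight in each of the two degrees concerned. This extends a theorem of Albin and Quan on contact manifolds. For $(2,3,5)$ distributions we deduce that the $\eta$-invariant of the Rumin complex equals the Riemannian one, and that its analytic torsion is the Ray--Singer torsion up to a local term. We also show that the contact invariant $\kappa(0)$ of Rumin and Seshadri vanishes in every dimension.
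\end{abstract}

\maketitle

\section*{Introduction}

A bracket generating distribution $\sH\subseteq TM$ can be approached from Riemannian geometry by making all other directions very long. On functions, the Laplacians of such metrics converge to a sub-Laplacian \cite{Ge,HH}. On differential forms their coefficients diverge, and the spectrum separates into parts that live at different scales. For contact manifolds, Rumin \cite{Ru00} proved that the lower parts converge to the spectrum of his contact complex. Albin and Quan \cite[Theorem 1]{AQ} then described the heat kernels of contact manifolds uniformly down to time zero, and used this to compare the Riemannian and contact versions of the $\eta$-invariant and of analytic torsion. Haller \cite[\S1]{Ha22} raised the problem of extending their analysis to generic rank two distributions in dimension five. In this article we extend it to distributions of arbitrary step and corank, under a condition that is imposed one degree at a time.

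Let $M$ be a closed connected manifold of dimension $m$. We assume that $\sH$ is equiregular: the brackets of length at most $j$ of its sections span a subbundle $T^j$, and $T^r=TM$ for some $r$. Let $g$ be any Riemannian metric, let $\sV_j$ be the orthogonal complement of $T^{j-1}$ in $T^j$, and put
\[
 g_\eps=\bigoplus_{j=1}^r\eps^{2-2j}\,g|_{\sV_j},\qquad Q=\sum_{j=1}^r j\,\rank\sV_j .
\]
Forms have coefficients in a flat complex bundle $F$ with a Hermitian metric. We call $F$ unitary if this metric is parallel. A quantity is \emph{local} if it is the integral over $M$ of a smooth density whose value at a point is determined by a finite jet of the data there.

The osculating algebra $\fg_y=\bigoplus_j T^j_y/T^{j-1}_y$ is a graded Lie algebra, so its cohomology is graded by weight. We say that a degree $p$ is \emph{pure of order} $k\geq1$ if, for $q=p$ and $q=p+1$, the space $H^q(\fg_y)$ has dimension independent of $y$ and lies in a single weight $w_q$, with $w_{p+1}-w_p=k$. In that case there are bundles $E^q$ with fibers $H^q(\fg_y)\otimes F_y$, and Rumin's differential
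\[
 D=D_p:\CI(M;E^p)\longrightarrow\CI(M;E^{p+1})
\]
has Heisenberg order $k$. Here are the main examples.
\begin{itemize}
\item On a contact manifold of dimension $2n+1$ every degree is pure. The order is $2$ if $p=n$ and $1$ otherwise.
\item For a $(2,3,5)$ distribution every degree is pure, with orders $1,3,2,3,1$ \cite{Ha22}.
\item The degrees $0$ and $m-1$ are pure of order $1$ for every equiregular distribution.
\item The degree $1$ is pure if the minimal presentations of the $\fg_y$ have a constant number of relations, all of one length $k+1$. This includes free distributions of any step $r$, with $k=r$, and quaternionic contact structures of dimension at least $11$, with $k=1$.
\end{itemize}

\begin{maintheorem}\label{thm:main}
Let $p$ be a pure degree of order $k$. Let $A_\eps$ be $\eps^{2-2k}\delta_{g_\eps}d$ on $p$-forms, written in $g_\eps$-orthonormal frames as in \eqref{eq:A}, and put $\tau=t^{1/2k}$.

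i) The kernel of $e^{-tA_\eps}$ on coexact forms is polyhomogeneous on a manifold with corners $H_kM$, obtained from $[0,\infty)_\tau\times M^2\times[0,1]_\eps$ by two blow-ups. It lies in
\[
 \rho_N^{-Q}\rho_E^{-km}\,\CI+\rho_N^{-Q}(\log\rho_E)\,\CI+(\log\rho_N)\,\CI .
\]
Here $\rho_E$ and $\rho_N$ define the faces over the diagonal at which $t\to0$ with $\eps>0$, and $t\to0$ like $\eps^{2k}$, respectively. At $\eps=0$, $t>0$, it restricts to the kernel of $e^{-tD^*D}$ on $(\ker D)^\perp$. As $t\to\infty$ it decays exponentially with all derivatives, uniformly in $\eps$.

The same holds on exact $(p+1)$-forms. If $p-1$ is also pure, then the projection onto the harmonic $p$-forms is smooth in $\eps\in[0,1]$, so that all three Hodge components of the heat kernel on $p$-forms are described.

ii) The function
\[
 \Theta(t,\eps)=\Tr\big(e^{-tA_\eps}|_{\mathrm{coexact}}\big)+\sum_{q\le p}(-1)^{p-q}\dim H^q(M;F)
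\]
lies in $\rho_N^{-Q}\rho_E^{-km}\CI$ on the blow-up of $[0,\infty)_\tau\times[0,1]_\eps$ at the origin. In particular it is smooth up to $\eps=0$ for $t>0$, and
\[
 \Theta(t,\eps)\sim
 \begin{cases}
 t^{-m/2}\sum_{j\ge0}c^E_j(\eps)\,t^j&\text{as }t\to0\text{ with }\eps>0,\\[2pt]
 \eps^{-Q}\sum_{j\ge0}c^N_j(\tau/\eps)\,\eps^j&\text{as }(\tau,\eps)\to0 .
 \end{cases}
\]
The coefficients $c_j^E$ and $c_j^N$ are local.

iii) If $F_1$ and $F_2$ are unitary and have the same rank, then $\Theta^{F_1}-\Theta^{F_2}$ is smooth on $[0,\infty)_t\times[0,1]_\eps$ and vanishes to infinite order at $t=0$.
\end{maintheorem}

For contact manifolds these are the asymptotics of \cite[Theorem 1]{AQ}, with the exact and coexact forms separated and with no compatibility required of $g$. The two time scales found there in the middle degrees are the orders of two adjacent differentials. The theorem is false without some hypothesis on the degree, see Remark \ref{rem:impure}.

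Our first application is to spectral asymmetry. Suppose that $M$ is oriented of dimension $2n+1$ and that $F$ is unitary. Up to a conventional sign, the $\eta$-invariant of the odd signature operator of $g_\eps$ is that of $S^F_\eps=i^{n+1}*_{g_\eps}d$ on coexact $n$-forms. The difference $\rho(F)=\eta(S^F_\eps)-\rank(F)\,\eta(S_\eps)$ does not depend on the metric \cite{APS}. The corresponding operator of the Rumin complex is $S^F_\sH=i^{n+1}*D_n$.

\begin{maincorollary}\label{cor:eta}
If the degree $n$ is pure, then the $\eta$-function of $S_\sH^F$ is regular at zero, and
\[
 \FP_{\eps=0}\eta(S_\eps^F)-\eta(S^F_\sH)=\mathrm{local},\qquad
 \rho(F)=\eta(S_\sH^F)-\rank(F)\,\eta(S_\sH).
\]
If moreover $n$ is even, as it is for every $(2,3,5)$ distribution, then $\eta(S^F_\sH)=\eta(S_\eps^F)=\rho(F)$.
\end{maincorollary}

The contact case of the comparison is due to Biquard, Herzlich and Rumin \cite{BHR} in dimension three and to \cite{AQ} in general. For $(2,3,5)$ distributions, Haller \cite{Ha25} showed that the $\eta$-function is entire, that $\eta(S_\sH^F)$ is unchanged by deformations of $\sH$, and that it vanishes on nilmanifolds. By Corollary \ref{cor:eta} it does not depend on $\sH$ at all.

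Our second application is to torsion. Suppose that every degree $p$ is pure, of order $k_p$, and let $\zeta_p$ be the zeta function of the nonzero spectrum of $D_p^*D_p$. The analytic torsion of the Rumin complex \cite{RS,Ha22} is the norm
\[
 \|\cdot\|_\sH=|\cdot|_\sH\,\exp\Big(\tfrac12\sum_p(-1)^p\zeta_p'(0)\Big)
 \quad\text{on}\quad\bigotimes_q\big(\det H^q(M;F)\big)^{(-1)^q},
\]
where $|\cdot|_\sH$ comes from the $L^2$ norm of the harmonic forms of that complex. The same formula for the de Rham complex gives the Ray--Singer norm $\|\cdot\|_{RS}$.

\begin{maincorollary}\label{cor:torsion}
If $m$ is odd and every degree is pure, then
\[
 \log\|\cdot\|_{RS}-\log\|\cdot\|_\sH=\mathrm{local}.
\]
For unitary $F$ the local term is $\rank(F)$ times a number independent of $F$, so the relative torsions of the two complexes agree. Furthermore, for every $F$,
\begin{equation}\label{eq:kappa}
 \sum_p(-1)^pk_p\,\zeta_p(0)=\sum_q(-1)^qw_q\dim H^q(M;F).
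\end{equation}
In particular, the invariant $\kappa(0)$ of Rumin and Seshadri vanishes on every closed contact manifold.
\end{maincorollary}

For contact manifolds the first assertion is \cite[Corollary 3]{AQ}. For $(2,3,5)$ distributions the two torsions had been compared on nilmanifolds \cite{Ha22,Ha23}. The number $\kappa(0)$ is a contact invariant that obstructs the invariance of $\|\cdot\|_\sH$ under constant rescalings of the contact form. Rumin and Seshadri \cite[\S1]{RS} proved that it vanishes in dimension three and left the other dimensions open. For computations of the contact torsion on manifolds with symmetry see \cite{Ki,Ru24,He}. We do not evaluate the local term in Corollary \ref{cor:torsion}, nor the one in Corollary \ref{cor:eta} when $n$ is odd.

\medskip
{\bf Further context.}
The statement of Theorem \ref{thm:main}, and the way the corollaries are drawn from it, follow \cite{AQ}. The proof does not build a parametrix face by face. We first reduce the de Rham complex formally, to all orders in $\eps$, to the Rumin complex with a perturbed inner product. One $L^2$ estimate then shows that this reduction misses no spectrum, and interpolation turns the resulting expansion in operator norm into an expansion of kernels. No explicit knowledge of heat kernels on the osculating groups is needed.

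Several ingredients are borrowed. The homotopy of \S\ref{sec:rumin}, the role of purity, and the idea of comparing small spectra through the homotopy come from Rumin's work on heat decay on Carnot groups \cite{Ru99,Ru01}. Formal spectral projections are familiar from adiabatic theory \cite{Ne}, and are related to the Hodge theoretic spectral sequences of \cite{MM,Fo}. The kernels of \S\ref{sec:interlude} are Schwartz functions on the tangent groupoid of a filtered manifold \cite{EY}. The functional calculus of \S\ref{sec:calculus} combines the Helffer--Sj\"ostrand formula with Beals' commutator method \cite{Be}; for related results see \cite{Hu,Mo,FM}.

\tableofcontents

\section{Rumin's complex in a pure degree}\label{sec:rumin}

An \emph{adapted frame} is a local $g$-orthonormal frame $X_1,\dots,X_m$ in which $X_i$ is a section of some $\sV_{\nu_i}$. It satisfies
\begin{equation}\label{eq:brackets}
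 [X_i,X_j]=\sum_{\nu_l\le\nu_i+\nu_j}c_{ij}^lX_l .
\end{equation}
Adjoints, $L^2$ norms and Schwartz kernels are taken with respect to $g$. The \emph{order} of a differential operator is its Heisenberg order, in which $X_i$ counts $\nu_i$.

An operator of order at most $j$ has a symbol at each point $y$. This is a matrix over the degree $j$ part of the enveloping algebra of $\fg_y$, and it respects products and adjoints. The operator is \emph{Rockland} if, for every $y$, its symbol is injective on the smooth vectors of every nontrivial irreducible unitary representation of $\exp\fg_y$. We use the following result of Dave and Haller, see \cite[Theorem A and \S3]{DH22} and \cite[Lemma 1]{DH20}. A Rockland differential operator $P$ of order $\ell\ge1$ on $M$ is hypoelliptic, and
\begin{equation}\label{eq:maximal}
 \|B\beta\|\le C_B(\|P\beta\|+\|\beta\|)\quad\text{for every $B$ of order at most $\ell$.}
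\end{equation}
If $P$ is formally self-adjoint, then it is essentially self-adjoint with compact resolvent.

Give $\sV_j^*$ the weight $j$, and let $N$ multiply forms of weight $w$ by $w$. Call an operator \emph{filtered} if it is a finite sum $B=\sum_{j\ge0}B_j$ in which $B_j$ raises the weight by $j$ and has order at most $j$. Products of filtered operators are filtered. By \eqref{eq:brackets} the differential $d$ of $\Omega^*=\Omega^*(M;F)$ is filtered, and $d_0$ is the bundle map given by the Chevalley--Eilenberg differential of $\fg_y$. We put
\[
 E^q=\ker d_0\cap\ker d_0^*\subseteq\Lambda^qT^*M\otimes F .
\]
Operators on $E^q$ are extended by zero on its orthogonal complement.

From now on $p$ is a pure degree of order $k$. Ranks are lower semicontinuous and $E^p$, $E^{p+1}$ have constant dimension. Hence $d_0$ has constant rank in the degrees $p-1$, $p$, $p+1$, and its generalized inverse $d_0^\dagger$ is smooth in the degrees $p$, $p+1$, $p+2$.

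\begin{lemma}[Rumin \cite{Ru99,Ru01}]\label{lem:homotopy}
There are filtered operators $G:\Omega^q\to\Omega^{q-1}$ for $p\le q\le p+2$, and $\iota:\CI(E^q)\to\Omega^q$, $\pi:\Omega^q\to\CI(E^q)$ for $q=p,p+1$, with the following properties. The maps $\iota_0$ and $\pi_0$ are the inclusion and the orthogonal projection and, with $D=\pi d\iota$,
\begin{equation}\label{eq:homotopy}
 \pi\iota=1,\qquad\iota\pi=1-dG-Gd,\qquad d\iota=\iota D,\qquad\pi d=D\pi .
\end{equation}
\end{lemma}

\begin{proof}
Write $b=d_0^\dagger$ and $d_+=d-d_0$. The operator $bd_+$ raises weights, so it is nilpotent, and
\[
 G=(1+bd_+)^{-1}b=b(1+d_+b)^{-1}
\]
is filtered. From $b^2=0$ and $bd_0b=b$ we get $G^2=0$ and $GdG=G$. So $e=1-dG-Gd$ is a projection commuting with $d$, and $Ge=eG=0$. It follows that $be=eb=0$. Since $\pi_0=1-d_0b-bd_0$, this gives $e\pi_0e=e$. Since $\pi_0G=G\pi_0=0$, we also have $\pi_0e\pi_0=\pi_0$. Now take $\iota=e\iota_0$ and $\pi=\pi_0e$.
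\end{proof}

The operator $D$ is Rumin's differential. It is filtered and raises the weight by exactly $k$, so its order is at most $k$.

Since nothing is assumed in degree $p-1$, we need a substitute for the Rumin Laplacian. Fix an integer $a\ge1$ with $ak\ge w_p$, finitely many vector fields spanning $\sH$, and a connection preserving weights. For a word $I$ in these fields let $\nabla_I$ be the iterated covariant derivative. On $(p-1)$-forms of weight $w$, the operator $\pi d$ has order at most $w_p-w$, and it vanishes if $w>w_p$. Let $\Xi$ be the row of all the operators $\pi d\,\nabla_I$, acting on $(p-1)$-forms of weight $w\le w_p$, with $0\le|I|\le ak-(w_p-w)$. Then $\im\Xi=\pi d\,\Omega^{p-1}$ and $D\Xi=0$. Put
\[
 P=(D^*D)^a+\Xi\,\Xi^*,\qquad\ell=2ak .
\]

\begin{lemma}\label{lem:rockland}
The operator $P$ on $E^p$ is Rockland of order $\ell$.
\end{lemma}

\begin{proof}
Fix $y$ and a nontrivial irreducible unitary representation $\varpi$. In this proof each operator stands for its symbol in $\varpi$. For a filtered operator this means the sum of the symbols of its components. The identities \eqref{eq:homotopy} persist, and $d$ becomes the Chevalley--Eilenberg differential with coefficients in the smooth vectors.

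This complex is exact. Indeed, choose a homogeneous $X\in\fg_y$ of the largest degree for which $\varpi(X)\ne0$. By Schur's lemma $\varpi(X)$ is a scalar. The null-homotopic chain map $d\,i_X+i_Xd$ is this scalar plus a nilpotent map, so it is invertible.

Suppose that $P\gamma=0$. By positivity $D\gamma=0$ and $\Xi^*\gamma=0$. Thus each weight component of $(\pi d)^*\gamma$ is annihilated by all horizontal words of a certain length. A vector annihilated by all horizontal elements is invariant, hence zero, and by induction on the length $(\pi d)^*\gamma=0$. On the other hand $d\iota\gamma=\iota D\gamma=0$, so $\iota\gamma=d\beta$ and $\gamma=\pi d\beta$ for some $\beta$. Therefore $\gamma=0$.
\end{proof}

We obtain an orthogonal decomposition of the smooth sections,
\begin{equation}\label{eq:hodge}
 \CI(E^p)=\ker P\oplus\im D^*\oplus\pi d\,\Omega^{p-1},
\end{equation}
and by \eqref{eq:homotopy} the map $\iota$ induces an isomorphism $\ker P\cong H^p(M;F)$.

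\section{The rescaled de Rham complex}\label{sec:limit}

For a filtered operator $B$ put $B_\eps=\eps^NB\eps^{-N}=\sum_j\eps^jB_j$. The map $\eps^N$ is a fiberwise isometry from the metric $\bar g_\eps=\eps^{-2}g_\eps$ to the metric $g$, and the volume density of $\bar g_\eps$ is $\eps^{-Q}$ times that of $g$. So $\eps^N$ conjugates the Hodge Laplacian of $\bar g_\eps$ and the operator $\eps^{2-2k}\delta_{g_\eps}d$ to
\begin{equation}\label{eq:A}
 \Box_\eps=d_\eps d_\eps^*+d_\eps^*d_\eps\qquad\text{and}\qquad A_\eps=\eps^{-2k}d_\eps^*d_\eps|_{\Omega^p}.
\end{equation}
The identities \eqref{eq:homotopy} hold for $d_\eps,G_\eps,\iota_\eps,\pi_\eps$, with $\eps^kD$ in place of $D$.

The Hodge star of $g$ exchanges $N$ and $Q-N$. Hence $d_\eps^*=\pm*d_\eps*$, where the differential on the right has coefficients in $F^*$ twisted by the orientation bundle. It follows that the degree $m-p-1$ is also pure of order $k$. Every statement about coexact $p$-forms therefore has a dual statement about exact $(p+1)$-forms.

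To treat small times we factor $\eps=\alpha h$ with $\alpha,h\in(0,1]$, and set
\begin{equation}\label{eq:TL}
 T=\alpha^{-k}d_{\alpha h}|_{\Omega^p},\qquad L=T^*T=h^{2k}A_{\alpha h},\qquad D_h=h^kD,\qquad P_h=h^\ell P .
\end{equation}
For $h=\tau$ we have $L=tA_\eps$. We will study $L$ as $\alpha\to0$, uniformly in $h$.

\subsection{Uniform Sobolev estimates}

Let $\Diff_h$ be the algebra of finite sums $\sum_{j\ge0}h^jB_j$ with $B_j$ of order at most $j$. It is closed under adjoints. Locally it is generated by $h$, smooth matrices, and the fields $X_{i,h}=h^{\nu_i}X_i$.

We use two scales of Sobolev norms, defined with a finite atlas. In the \emph{full} scale, $\|\beta\|_s$ is the sum of the $L^2$ norms of all products of at most $s$ of the $X_{i,h}$ applied to $\beta$. In the \emph{horizontal} scale only the fields with $\nu_i=1$ are allowed. Negative indices are defined by duality. For $s\ge0$, each norm of index $s$ is dominated by the other norm of index $rs$, uniformly in $h$. So the choice of scale does not matter in statements made for all $s$.

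\begin{lemma}\label{lem:coercive}
Let $\cP_h$ be either $\Box_h$, with the full scale and $\mu=2$, or $P_h$, with the horizontal scale and $\mu=\ell$. For every $n\in\Z$ the norms $\|(1+\cP_h)^n\beta\|$ and $\|\beta\|_{n\mu}$ are equivalent, uniformly in $h$.
\end{lemma}

\begin{proof}
By duality we may take $n\ge1$, and only the upper bound for $\|\beta\|_{n\mu}$ needs proof. The operator $\Box_h$ is $-\sum X_{i,h}^2$ plus terms of degree at most one in the $X_{i,h}$, with coefficients polynomial in $h$. By \eqref{eq:brackets}, the structure functions of the frame $X_{i,h}$ are also polynomial in $h$. The usual integrations by parts thus give $\|\beta\|_{s+2}\le C_s(\|\Box_h\beta\|_s+\|\beta\|)$ uniformly in $h$, and we iterate.

For $P_h$, let $|\cdot|_j$ be the horizontal norms at $h=1$. Integration by parts gives $|\beta|_j^2\le C|\beta|_{j-1}|\beta|_{j+1}$, and hence $\|\beta\|_s\le C(h^s|\beta|_s+\|\beta\|)$. Now apply \eqref{eq:maximal} to the Rockland operator $P^n$.
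\end{proof}

\subsection{Formal reduction to Rumin's complex}\label{sec:formal}

Consider formal series $\sum_{j\ge0}\eps^jB_j$ in which $B_j$ has order at most $j$. They form an algebra, which the substitution $\eps=\alpha h$ maps into $\Diff_h[[\alpha]]$.

In the degrees $q=p,p+1$, the constant term of $\Box_\eps$ is a nonnegative bundle map whose kernel is the bundle $E^q$. Its nonzero eigenvalues are therefore bounded away from zero. Expanding the resolvent in powers of $\eps$ and integrating over a small circle around zero, we get a series of the above kind,
\[
 \Pi=\frac1{2\pi i}\oint(z-\Box_\eps)^{-1}\,dz .
\]
It is a self-adjoint projection with constant term $\pi_0$, and $\Pi d_\eps=d_\eps\Pi$ on $p$-forms. In both degrees put
\[
 J=\Pi\iota_\eps,\qquad W=(J^*J)^{1/2}=1+\cO(\eps),\qquad\Phi=JW^{-1},
\]
where the square root is the binomial series. Then $\Phi^*\Phi=1$. Also $\Phi\Phi^*=\Pi$, because $\Pi-\Phi\Phi^*$ is a projection without constant term.

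From $d_\eps J=\eps^kJD$ we get $T\Phi=\Phi\wh D$, where $\wh D=WD_hW^{-1}$. Then $T^*\Phi=\Phi\Phi^*T^*\Phi=\Phi\wh D^*$. Define
\[
 \wh L=\wh D^*\wh D,\qquad\wh P=\wh L^a+h^\ell\,W\Xi\,\Xi^*W .
\]
These are self-adjoint elements of $\Diff_h[[\alpha]]$, with constant terms $D_h^*D_h$ and $P_h$. Since $\wh DW\Xi=0$, we have
\begin{equation}\label{eq:formal}
 T\Phi=\Phi\wh D,\qquad L\Phi=\Phi\wh L,\qquad\Phi^*L=\wh L\Phi^*,\qquad\wh L\wh P=\wh P\wh L=\wh L^{a+1}.
\end{equation}

\subsection{An estimate for coexact forms}

The next lemma will show that the formal reduction accounts for all of the low spectrum.

\begin{lemma}\label{lem:estimate}
Let $\chi\in\CI_c(\R)$ equal $1$ near zero. There is a constant $C$ such that, for all $\alpha,h\in(0,1]$ and $\eps=\alpha h$,
\[
 \|\beta\|\le C\|T\beta\|+C\|\chi(P_h)\pi_\eps\beta\|
\]
whenever $\beta\in\Omega^p$ is a sum of coexact eigenforms of $\Box_\eps$ with eigenvalues at most $1$. Moreover, the nonzero eigenvalues of $A_\eps$ have a positive lower bound independent of $\eps$.
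\end{lemma}

\begin{proof}
Both $\beta$ and $T\beta$ lie in the spectral subspace $\{\Box_\eps\le1\}$. By Lemma \ref{lem:coercive} with parameter $\eps$, the operators $G_\eps^*$, $\iota_\eps^*$ and $\pi_\eps$ are uniformly bounded on that subspace. Put $\gamma=\pi_\eps\beta$. Since $\beta$ is orthogonal to $\ker d_\eps$, \eqref{eq:homotopy} gives
\[
 \|\beta\|^2=\langle G_\eps^*\beta,d_\eps\beta\rangle+\langle\iota_\eps^*\beta,\gamma\rangle .
\]
The first term is bounded by $C\alpha^k\|\beta\|\,\|T\beta\|$. For the second, let $\psi(x)=(1-\chi(x))/x$ and write
\[
 \gamma=\chi(P_h)\gamma+\gamma'+\gamma'',\qquad\gamma'=(D_h^*D_h)^a\psi(P_h)\gamma,\qquad\gamma''=h^\ell\,\Xi\,\Xi^*\psi(P_h)\gamma .
\]
As $D\gamma''=0$, the form $\iota_\eps\gamma''$ is closed and does not contribute. The operators $D_h^*D_h$ and $P_h$ commute. On a joint eigenspace where the first equals $\lambda>0$, the second equals $\lambda^a$, and $|1-\chi(\lambda^a)|\le C\sqrt\lambda$. Hence
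\[
 \|\gamma'\|\le C\|D_h\gamma\|=C\|\pi_\eps T\beta\|\le C'\|T\beta\| .
\]
This proves the estimate.

For the last assertion take $h=1$, and choose $\chi$ so that $\chi(P)$ is the projection onto $\ker P$. Then $\iota_\eps\chi(P)\gamma$ is closed too, and we get $\|\beta\|\le C\|\eps^{-k}d_\eps\beta\|$. On the remaining coexact eigenforms $A_\eps\ge1$.
\end{proof}

\section{Interlude: rescaled kernels and the heat space}\label{sec:interlude}

Cover $M$ by the interiors of finitely many closed coordinate balls $\cU$. Near each of them fix an adapted frame and orthonormal trivializations of the bundles. For $y\in\cU$ and $x$ near $y$ write $x=\exp(\sum v_iX_i)y$, and put $\lambda\cdot v=(\lambda^{\nu_i}v_i)_i$. Fix a cutoff $\omega(v)$ that is supported in this chart and equals $1$ near $v=0$.

Let $I^n$ be the space of smooth functions on $M\times\cU$ whose Taylor series at $v=0$ contains only monomials of weighted degree at least $n$. For $n\le0$ this is no condition. We use the classical fact that exponential coordinates are privileged \cite[\S2.1]{Je}, which means that
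\begin{equation}\label{eq:privileged}
 X_i=\sum_ja_{ij}(y,v)\,\pa_{v_j},\qquad a_{ij}\in I^{\nu_j-\nu_i}.
\end{equation}
By Cramer's rule, $\pa_{v_i}=\sum_ja^{ij}X_j$ with $a^{ij}\in I^{\nu_j-\nu_i}$. In the coordinates $u=h^{-1}\cdot v$, the $X_{i,h}$ therefore form a frame that depends smoothly on $(h,y)$ down to $h=0$. Its coefficients, those of its inverse, and all their derivatives grow at most polynomially in $u$.

Let $\cK$ be the Fr\'echet space of smooth families of kernels $K(h,x,y)$, $0<h\le1$, such that for each $\cU$
\[
 \omega K=h^{-Q}\kappa(h,y,h^{-1}\cdot v)\quad\text{with}\quad\kappa\in\CI\big([0,1]\times\cU;\cS(\R^m)\big),
\]
and $(1-\omega)K=\cO(h^\infty)$ with all derivatives. The algebra $\Diff_h$ acts continuously on $\cK$ from the left.

The heat space $H_kM$ is obtained from $[0,\infty)_\tau\times M^2\times[0,1]_\eps$ as follows. First blow up $\{\tau=\eps=0\}\times\diag_M$, giving $\tau$ and $\eps$ the weight $1$ and $v_i$ the weight $\nu_i$. This does not depend on the frame, since $I^n$ consists of the functions annihilated at $x=y$ by all operators of order less than $n$. The result has two principal charts,
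\[
 \big(\tau,\ \alpha=\eps/\tau,\ y,\ \tau^{-1}\cdot v\big)\qquad\text{and}\qquad\big(\sigma=\tau/\eps,\ \eps,\ y,\ u=\eps^{-1}\cdot v\big).
\]
Where $\alpha$, respectively $\sigma$, is bounded, a smooth function of these coordinates that is Schwartz in the last one is smooth on the blow-up. Next blow up $\{\sigma=0,\,u=0\}$, giving $\sigma$ the weight $1$ and every $u_i$ the weight $k$. We call the two new faces the \emph{nilpotent face} and the \emph{Euclidean face}, and denote defining functions for them by $\rho_N$ and $\rho_E$.

Throughout, $\vartheta$ is a smooth function on $[0,\infty)$ that equals $1$ on $[0,1]$ and is supported in $[0,2)$.

\begin{lemma}\label{lem:integrate}
Let $z$ range over a Euclidean space or half-space carrying dilations with positive integer weights. Let $\kappa(s,z)$ be smooth for $s\ge0$, Schwartz in $z$, and zero for large $s$, and let $q$ be a positive integer. On the weighted blow-up of $(\tau,z)=0$, with radial variable $R\ge\tau$,
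\[
 \int_\tau^\infty s^{-q}\kappa(s,s^{-1}\cdot z)\,\frac{ds}s\in R^{-q}\CI+(\log R)\,\CI .
\]
The same holds with smooth dependence on parameters.
\end{lemma}

\begin{proof}
Write $(\tau,z)=R\cdot(\hat\tau,\hat z)$ and split the integral with $\vartheta(s/R)$. The first part is
\[
 R^{-q}\int_{\hat\tau}^\infty\vartheta(s)s^{-q}\kappa(Rs,s^{-1}\cdot\hat z)\,\frac{ds}s .
\]
This integral is smooth, because near $\hat\tau=0$ we have $\hat z\ne0$ and the integrand is flat at $s=0$. The second part is $\int_0^\infty s^{-q}f(s,R/s)\,ds/s$, where $f(s,s')=(1-\vartheta(1/s'))\kappa(s,s'\cdot\hat z)$ is smooth and compactly supported in $[0,\infty)^2$. This is a push-forward under $(s,s')\mapsto ss'$. By Melrose's push-forward theorem \cite{Me}, its expansion consists of terms $R^j$ with $j\ge-q$ and $R^j\log R$ with $j\ge0$.
\end{proof}

\section{Functional calculus for the two model operators}\label{sec:calculus}

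\subsection{A commutator criterion}

On $(0,1]\times M\times\cU$ consider the vector field
\[
 Z=\pa_h+h^{-1}\mathsf e,\qquad\mathsf e=\omega(v)\sum_i\nu_iv_i\pa_{v_i}.
\]
Let $Y_1,\dots,Y_m$ be lifts to $M\times\cU$ of the coordinate fields of $\cU$ that annihilate $v$ near the diagonal. Near the diagonal, $Z$ and $Y_j$ are $\pa_h$ and $\pa_{y_j}$ in the coordinates $(h,y,u)$. We take the $x$-components of the $Y_j$ to be supported in the chart, so that all these fields act on sections through the trivializations. We write $\ad^I$ for an iterated commutator with $|I|$ of them.

Let $\cD_b$ be the span of all products of elements of $\Diff_h$ and of functions $h^{-n}c$, with $n\ge0$ and $c\in I^n$, in which the integers $n$ add up to at most $b$. We claim that
\begin{equation}\label{eq:ad}
 [Z,\cD_b]\subseteq\cD_{b+r},\qquad[Y_j,\cD_b]\subseteq\cD_{b+r}.
\end{equation}
Indeed, $(\mathsf e-n)I^n\subseteq I^{n+1}$ and $Y_jI^n\subseteq I^n$, which takes care of the functions. Moreover
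\[
 [Z,X_{i,h}]=h^{\nu_i-1}\big(\nu_iX_i+[\mathsf e,X_i]\big).
\]
By \eqref{eq:privileged} and its inverse, this equals $\sum_jh^{-(\nu_j-\nu_i+1)}c_jX_{j,h}$ with $c_j\in I^{\nu_j-\nu_i+1}$. In the same way $[Y_l,X_{i,h}]=\sum_jh^{-(\nu_j-\nu_i)}c'_jX_{j,h}$ with $c_j'\in I^{\nu_j-\nu_i}$.

Next we introduce a weight. Let $n_0=2\,r!$, and let $c_0\in I^{n_0}$ be positive off the diagonal and equal to $\sum v_i^{n_0/\nu_i}$ near it. Put
\[
 \varrho=(1+h^{-n_0}c_0)^{1/n_0}.
\]
If $c\in I^n$ with $n\ge0$, then $h^{-n}c=\cO(\varrho^n)$, and $X_{i,h}$ maps $h^{-n}I^n$ into $h^{-(n-\nu_i)}I^{n-\nu_i}$. By the chain rule, every nonempty product of the $X_{i,h}$ applied to $\varrho$ is uniformly bounded. Let $H^{s,b}$ carry the norm $\|\varrho^b\beta\|_s$, for $s\in\Z$ and integers $b\ge0$. Each element of $\cD_{b'}$ maps $H^{s+s',b+b'}$ to $H^{s,b}$, uniformly in $(h,y)$, for some $s'$ independent of $s$ and $b$.

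Let $\Psi^{-\infty}$ be the Fr\'echet space of smooth families $K_h$ of smoothing operators for which all the seminorms
\[
 \sup_{h,y}\ \|\ad^IK_h\|_{H^{-s,\,b+r|I|}\to H^{s,b}}
\]
are finite. By \eqref{eq:ad} it is an algebra and a bimodule over $\Diff_h$.

\begin{lemma}\label{lem:kernel}
Taking Schwartz kernels maps $\Psi^{-\infty}$ continuously into $\cK$.
\end{lemma}

\begin{proof}
Apply the Sobolev inequality on a small fixed ball in the $u$-coordinates centered at any point. For $s$ large this gives
\begin{equation}\label{eq:sobolev}
 \sup|\beta|\le Ch^{-Q/2}\|\beta\|_s,\qquad\|\delta_y\|_{-s}\le Ch^{-Q/2}.
\end{equation}
We have $\varrho\,\delta_y=\delta_y$. Also $h^Q\delta_y=\delta_0(u)$, which is annihilated by $Z$ and the $Y_j$. So applying a product of these fields to $h^QK_h\delta_y$ gives $(\ad^IK_h)h^Q\delta_y$. By \eqref{eq:sobolev} this section is $\cO(\varrho^{-b})$ for every $b$, together with all its derivatives along the $X_{i,h}$. Near the diagonal, this says that all derivatives of $h^QK$ in $(h,y,u)$ decrease rapidly in $u$, uniformly in $h$. In particular they extend to $h=0$. Away from the diagonal $\varrho$ is comparable to $1/h$, so all derivatives are $\cO(h^\infty)$.
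\end{proof}

\subsection{Functions of formal perturbations}

\begin{proposition}\label{prop:calculus}
Let $\cP_h$ be as in Lemma \ref{lem:coercive}, and let $\wh\cP\in\Diff_h[[\alpha]]$ have constant term $\cP_h$. There is an algebra homomorphism
\[
 \cS(\R)\ni\varphi\longmapsto\varphi(\wh\cP)\in\Psi^{-\infty}[[\alpha]],
\]
continuous in each coefficient, with constant term $\varphi(\cP_h)$, and such that $\wh\cP\,\varphi(\wh\cP)=(x\varphi)(\wh\cP)$. Its values commute with every element of $\Diff_h[[\alpha]]$ that commutes with $\wh\cP$. In particular, $\varphi\mapsto\varphi(\Box_h)$ is continuous from $\cS(\R)$ to $\Psi^{-\infty}$.
\end{proposition}

\begin{proof}
Let $R(z)=(\cP_h-z)^{-1}$ and $\Lambda(z)=(1+|z|)/\operatorname{dist}(z,[0,\infty))$. By Lemma \ref{lem:coercive}, $R(z):H^{s,0}\to H^{s+\mu,0}$ has norm $\cO(\Lambda(z))$ for $s\in\mu\Z$. The iterated commutators of $\cP_h$ with $\varrho$ are uniformly bounded from $H^{s+\mu,0}$ to $H^{s,0}$. We have
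\[
 [\varrho,R]=-R[\varrho,\cP_h]R,\qquad\varrho^bR=\sum_j\binom bj(\ad_\varrho^jR)\,\varrho^{b-j}.
\]
It follows that, uniformly in $(h,y)$,
\begin{equation}\label{eq:resolvent}
 \|R(z)\|_{H^{s,b}\to H^{s+\mu,b}}\le C\Lambda(z)^{b+1}.
\end{equation}

Let $\wh R(z)$ be the formal Neumann series for $(\wh\cP-z)^{-1}$. Let $\tilde\varphi$ be an almost analytic extension of $\varphi$, so that $\bar\pa\tilde\varphi=\cO(|\operatorname{Im}z|^n(1+|z|)^{-2n})$ for all $n$. Define $\varphi(\wh\cP)$ by the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS},
\[
 \varphi(\wh\cP)=\frac1\pi\int_{\mathbb C}\bar\pa\tilde\varphi(z)\,\wh R(z)\,dA(z).
\]
The constant term and the statement about commutation are immediate.

For the algebraic properties fix $h$ and an eigenvalue $\lambda$ of $\cP_h$. Let $e_\lambda$ be the formal Riesz projection of $\wh\cP$ at $\lambda$. The series $(\wh\cP-\lambda)e_\lambda$ has no constant term, so $\wh R(z)e_\lambda$ may be expanded in its powers. This gives
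\begin{equation}\label{eq:taylor}
 \varphi(\wh\cP)e_\lambda=\sum_{j\ge0}\frac{\varphi^{(j)}(\lambda)}{j!}(\wh\cP-\lambda)^je_\lambda .
\end{equation}
A series of continuous operators on $\CI$ that annihilates every $e_\lambda$ is zero, because its lowest coefficient annihilates all eigensections of $\cP_h$. So \eqref{eq:taylor} determines $\varphi(\wh\cP)$, and it implies the stated identities.

It remains to estimate the coefficients. Fix $i$ and $I$. For every $n$ we have
\[
 \varphi(\wh\cP)=\wh R(-1)^n\varphi_n(\wh\cP),\qquad\varphi_n=(1+x)^n\varphi .
\]
The coefficient of $\alpha^i$ in $\ad^I(\wh R(-1)^n\wh R(z))$ is a finite sum of products. Each product contains at least $n+1$ resolvents $R(-1)$ or $R(z)$, and at most $i+|I|$ other factors. These other factors come from a finite set independent of $n$. By \eqref{eq:ad} they lie in spaces $\cD_{b'}$ whose indices add up to at most $r|I|$. Given $s$ and $b$, take $n$ large. Then by \eqref{eq:resolvent} each product maps $H^{-s,b+r|I|}$ to $H^{s,b}$, with norm bounded by a power of $\Lambda(z)$. This is integrable against $\bar\pa\tilde\varphi_n$. An extension of finite order suffices for any one seminorm, so that seminorm is bounded by a Schwartz seminorm of $\varphi$.
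\end{proof}

\subsection{Locality and short times}

The next lemma uses finite propagation speed as in \cite{CGT}. It holds in all degrees.

\begin{lemma}\label{lem:short}
Let $B_h$ be a product of $j$ factors $d_h$ or $d_h^*$, possibly composed with $N$ or $*$.

a) For $\varphi\in\cS(\R)$, each Taylor coefficient at $h=0$ of $h^Q(B_h\varphi(\Box_h))(y,y)$ is determined by a finite jet of the data at $y$.

b) For bounded $s\ge0$ and $y\in\cU$, the kernel of $s^{j/2}B_he^{-s\Box_h}$ has the form
\[
 h^{-Q}s^{-m/2}\,\omega_1(u)\,\kappa(\sqrt s,h,y,u/\sqrt s)+K'(s).
\]
Here $\omega_1$ is a cutoff near $u=0$, the function $\kappa$ is smooth and Schwartz in its last variable, and $K'$ is a smooth $\cK$-valued function that is flat at $s=0$.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto\varphi(\lambda^2)$ identifies $\cS([0,\infty))$ with the even Schwartz functions. By continuity, in a) we may assume that $\varphi(\lambda^2)$ has compactly supported Fourier transform. Then $h^Q\varphi(\Box_h)\delta_y$ is an average of the waves $\cos(\xi\sqrt{\Box_h})\delta_0(u)$ over bounded $\xi$. The $\bar g_h$-gradient of $\varrho$ is bounded, so for small $h$ these waves stay in a fixed compact set of the $u$-space. There $\Box_h$ is a family of Laplace-type operators that is smooth down to $h=0$. Each of its Taylor coefficients in $h$ is determined by a finite jet of the data at $y$. The Taylor coefficients of the wave solve a recursive sequence of Cauchy problems built from them, which proves a).

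For b) write
\[
 e^{-s\lambda^2}=(4\pi s)^{-1/2}\int e^{-\xi^2/4s}\cos(\xi\lambda)\,d\xi
\]
and split the integral with $\vartheta(|\xi|/c)$, for a small $c>0$. The outer part is a smooth function of $s$ with values in $\cS$, and it is flat at $s=0$. By Proposition \ref{prop:calculus} it contributes to $K'$. The inner part only involves $\Box_h$ on a small fixed ball in $u$. Extend the operators on this ball to a family of self-adjoint Laplace-type operators on a torus, smooth in $(h,y)\in[0,1]\times\cU$. Up to a term flat at $s=0$, the inner part is the heat kernel of this family. The claim is then the classical short time expansion with parameters \cite[Chapter 2]{BGV}.
\end{proof}

\section{The heat kernel in the limit}\label{sec:heat}

\subsection{Functions of the rescaled Laplacian}

We come to the main analytic step. Recall $T$ and $L$ from \eqref{eq:TL}. The operator $L$ is self-adjoint. It vanishes on closed forms and equals $\alpha^{-2k}\Box_{\alpha h}$ on coexact forms.

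\begin{proposition}\label{prop:main}
Let $f\in\cS(\R)$ satisfy $f(0)=0$. Regarded as families in $h$, the operators $f(L)$ and $Tf(L)$ define elements of $\CI([0,1]_\alpha;\cK)$ that depend continuously on $f$. Their values at $\alpha=0$ are $f(D_h^*D_h)$ and $D_hf(D_h^*D_h)$.
\end{proposition}

\begin{proof}
For $\varphi\in\cS(\R)$ define two elements of $\Psi^{-\infty}[[\alpha]]$,
\[
 \cE(\varphi)=\Phi\,\varphi(\wh P)\,\Phi^*,\qquad\cL(\varphi)=\Phi\,\wh L\,\varphi(\wh P)\,\Phi^* .
\]
By \eqref{eq:formal} and Proposition \ref{prop:calculus}, the map $\cE$ is multiplicative, and
\begin{equation}\label{eq:EL}
 L\,\cE(\varphi)=\cE(\varphi)L=\cL(\varphi),\qquad L^a\cL(\varphi)=\cL(x\varphi).
\end{equation}
Let $\cL_n(\varphi)$ be the sum of the terms of $\cL(\varphi)$ of degree less than $n$ in $\alpha$, and put
\[
 R_n(\varphi;\alpha,h)=L\varphi(L^a)-\cL_n(\varphi).
\]
The first three steps show that, for all $n$ and $\varphi$,
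\begin{equation}\label{eq:weak}
 \|R_n(\varphi;\alpha,h)\|=\cO(\alpha^n).
\end{equation}
Here and in these steps, estimates are in the operator norm on $L^2$ and are uniform in $h$. We write $\equiv$ for equality up to $\cO(\alpha^\infty)$. In such a relation a formal series stands for any Borel sum of it in $\Psi^{-\infty}$.

\smallskip
\emph{Step 1: intertwining.} We claim that, for $\varphi,\chi\in\CI_c(\R)$,
\begin{equation}\label{eq:intertwine}
 \varphi(L^a)\cL(\chi)\equiv\cL(\varphi\chi).
\end{equation}
For nonreal $z$ put $\chi_z(x)=\chi(x)/(x-z)$. By \eqref{eq:EL}, $(L^a-z)\cL(\chi_z)=\cL(\chi)$. The operator $\alpha^\ell L^a$ is a polynomial in $\alpha$ with coefficients in $\Diff_h$. So for bounded $z$ truncation gives
\[
 (L^a-z)\cL_n(\chi_z)=\cL_n(\chi)+\cO\big(\alpha^{n-\ell}|\operatorname{Im}z|^{-C_n}\big).
\]
Apply $(L^a-z)^{-1}$ and integrate against $\pi^{-1}\bar\pa\tilde\varphi$, with $\tilde\varphi$ compactly supported. The integral of $\chi_z$ is $\varphi\chi$. We get $\cL_n(\varphi\chi)=\varphi(L^a)\cL_n(\chi)+\cO(\alpha^{n-\ell})$ for every $n$, which is \eqref{eq:intertwine}.

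\smallskip
\emph{Step 2: functions with small support.} Choose $\chi_1,\chi_2\in\CI_c(\R)$ with $\chi_1=1$ on $[-1,1]$ and $\chi_1\chi_2=\chi_1$. Let $\cE_1,\cE_2$ be Borel sums of $\cE(\chi_1),\cE(\chi_2)$. Since $\chi_1(P_h)\in\Psi^{-\infty}$ and $\pi_\eps=\sum_j\alpha^jh^j\pi_j$, we have $\chi_1(P_h)\pi_\eps=\cE_1+\cO(\alpha)$. Let $C$ be the constant of Lemma \ref{lem:estimate} for $\chi_1$, and fix $c\in(0,1]$ with $C\sqrt c\le1/4$. For small $\alpha$ that lemma gives
\begin{equation}\label{eq:observe}
 \|\beta\|\le2C\|\cE_1\beta\|\quad\text{for all $\beta$ in the spectral subspace }\{0<L\le c\}.
\end{equation}

Now let $\varphi$ be supported in $[-c^a,c^a]$ and put $U=L\varphi(L^a)(1-\cE_2)$. By \eqref{eq:EL} we have $[L,\cE_1]\equiv0$. The Helffer--Sj\"ostrand formula then gives $[L\varphi(L^a),\cE_1]\equiv0$. Hence
\[
 \cE_1U\equiv L\varphi(L^a)\,\cE_1(1-\cE_2)\equiv0 .
\]
The range of $U$ lies in $\{0<L\le c\}$, so \eqref{eq:observe} shows that $U\equiv0$. Together with \eqref{eq:EL} and \eqref{eq:intertwine}, this yields
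\[
 L\varphi(L^a)\equiv\varphi(L^a)L\,\cE_2\equiv\varphi(L^a)\cL(\chi_2)\equiv\cL(\varphi).
\]
So \eqref{eq:weak} holds for these $\varphi$. They form a Fr\'echet space. By the uniform boundedness principle, for every $n$ there are $C_n$ and $j_n$ such that
\begin{equation}\label{eq:small}
 \|R_n(\varphi;\alpha,h)\|\le C_n\alpha^n\|\varphi\|_{\mathcal C^{j_n}}\qquad\text{if }\operatorname{supp}\varphi\subseteq[-c^a,c^a].
\end{equation}

\smallskip
\emph{Step 3: rescaling.} Let $1\le\lambda\le1/\alpha$, and replace $(\alpha,h)$ by $(\lambda\alpha,h/\lambda)$. This fixes $\eps$, and so it fixes each term of $\Phi$ and of $W$. It multiplies $L$ and $\wh L$ by $\lambda^{-2k}$, and $\wh P$ by $\lambda^{-\ell}$. Hence
\[
 R_n(\varphi;\alpha,h)=\lambda^{2k}R_n\big(\varphi(\lambda^\ell\,\cdot\,);\lambda\alpha,h/\lambda\big).
\]
Let $\psi$ be a cutoff supported in $[-c^a,c^a]$ and equal to $1$ near zero. Given $\varphi\in\cS(\R)$, write $\varphi=\varphi'+\varphi''$ with $\varphi'(x)=\varphi(x)\psi(\lambda^{-\ell}x)$. By \eqref{eq:small},
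\[
 \|R_n(\varphi';\alpha,h)\|\le C\lambda^{2k+n+\ell j_n}\alpha^n .
\]
On the other hand $\varphi''=\cO(\lambda^{-\infty})$ in $\cS(\R)$. So both terms of $R_n(\varphi'';\alpha,h)$ are $\cO(\lambda^{-\infty})$, the first by the spectral theorem and the second by Proposition \ref{prop:calculus}. Take $\lambda=\alpha^{-1/(2k+n+\ell j_n)}$. Then $R_n(\varphi)=\cO(\alpha^{n-1})$. Applying this with $n+1$ in place of $n$ gives \eqref{eq:weak}.

\smallskip
\emph{Step 4: from operators to kernels.} Call a smooth function of $\alpha\in(0,1]$ with values in a Fr\'echet space \emph{tempered} if each seminorm of each derivative is bounded by some power of $1/\alpha$. We have
\[
 L\varphi(L^a)=\alpha^{-2k}d_\eps^*d_\eps\,\varphi_\alpha(\Box_\eps),\qquad\varphi_\alpha(x)=\varphi(\alpha^{-\ell}x^a),
\]
and $\varphi_\alpha$ is tempered in $\cS(\R)$. Regard $\alpha$ and $\eps$ as independent for a moment. By Proposition \ref{prop:calculus}, the right side is tempered in the spaces $\Psi^{-\infty}$ and $\cK$ with parameter $\eps$. Now put $\eps=\alpha h$. This changes each Sobolev norm by at most a power of $\alpha$. It replaces the function $\kappa(\alpha;\eps,y,u)$ in the definition of $\cK$ by
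\[
 \alpha^{-Q}\kappa(\alpha;\alpha h,y,\alpha^{-1}\cdot u).
\]
So $L\varphi(L^a)$ is tempered in $\cK$ with parameter $h$, and its norm from $H^{-s,0}$ to $H^{s,0}$ is $\cO(\alpha^{-C_s})$. The same then holds for $R_n$, \emph{with exponents independent of $n$}.

Interpolate the last bound with \eqref{eq:weak}, using the powers of $1+\Box_h$. By \eqref{eq:sobolev} the kernel of $R_n$ satisfies
\[
 \sup_{h,x,y}h^Q|R_n(x,y)|=\cO(\alpha^{n/2-C}),
\]
with $C$ independent of $n$. Next apply the Landau--Kolmogorov inequalities on dyadic intervals of $\alpha$, in the variables $(\alpha,h,y,u)$ near the diagonal and $(\alpha,h,x,y)$ away from it. They bound a given derivative by a positive power of this supremum, times a power of the tempered bounds for higher derivatives. The weights $(1+|u|)^b$ and $h^{-b}$ are recovered by taking a geometric mean with the tempered bound for $2b$. Thus any given $\cK$-seminorm of $\pa_\alpha^jR_n$ is $\cO(\alpha^{\theta n-C'})$, where $\theta>0$ and $C'$ do not depend on $n$. Since $n$ is arbitrary, $L\varphi(L^a)$ lies in $\CI([0,1];\cK)$, and its Taylor series is $\cL(\varphi)$.

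\smallskip
\emph{Step 5: conclusion.} On $[0,\infty)$ we can write
\[
 f(x)=\sum_{j=1}^ax^j\varphi_j(x^a),\qquad\varphi_j\in\cS(\R).
\]
Indeed, Borel's lemma lets us match the Taylor series at zero, and a flat remainder can be absorbed into $\varphi_a$. So $f(L)=\sum_jL^{j-1}\cdot L\varphi_j(L^a)$. The operators $L$ and $T$ are Laurent polynomials in $\alpha$ with coefficients in $\Diff_h$. Hence $f(L)$ and $Tf(L)$ become smooth $\cK$-valued functions after multiplication by a power of $\alpha$. By \eqref{eq:formal} their Laurent series are
\[
 \sum_j\Phi\,\wh L^j\varphi_j(\wh P)\,\Phi^*\qquad\text{and}\qquad\sum_j\Phi\,\wh D\,\wh L^j\varphi_j(\wh P)\,\Phi^* .
\]
These contain no negative powers and have the stated constant terms. Continuity in $f$ follows from the closed graph theorem.
\end{proof}

\subsection{The heat kernel on coexact and exact forms}\label{sec:coexact}

The heat operator on coexact $p$-forms is
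\begin{equation}\label{eq:integral}
 2k\int_\tau^\infty K(\tau',\eps)\,\frac{d\tau'}{\tau'},\qquad K(\tau,\eps)=tA_\eps e^{-tA_\eps}.
\end{equation}
We can describe $K$ in three overlapping regions.
\begin{enumerate}
\item[(I)] For $\eps\le\tau\le1$, apply Proposition \ref{prop:main} with $h=\tau$ and $f(x)=xe^{-x}$ on $[0,\infty)$. Thus $K$ is a smooth function of $\alpha=\eps/\tau\in[0,1]$ with values in $\cK$.
\item[(II)] For $\tau\le2\eps$ we have $K=s\,d_\eps^*d_\eps e^{-s\Box_\eps}$, where $s=\sigma^{2k}$. This is described by Lemma \ref{lem:short} with $h=\eps$.
\item[(III)] For $\tau\ge1/2$, let $c>0$ be the lower bound from Lemma \ref{lem:estimate}. Then $K=f_t(A_\eps)$ with $f_t(x)=txe^{-tx}(1-\vartheta(2x/c))$. This function decays exponentially in $\cS$, together with its $t$-derivatives. By Proposition \ref{prop:main} with $h=1$, the kernel of $K$ is smooth up to $\eps=0$ and decays exponentially in $t$ with all derivatives.
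\end{enumerate}
The same descriptions hold for $\tau^k\eps^{-k}d_\eps K$. By duality they also hold for the operator $K^+=s\,d_\eps d_\eps^*e^{-s\Box_\eps}$ on $(p+1)$-forms.

Split $K$ with the partition of unity
\[
 1=(1-\vartheta(\sigma))\vartheta(2\tau)+\vartheta(\sigma)+(1-\vartheta(\sigma))(1-\vartheta(2\tau)),
\]
which is subordinate to (I), (II), (III), and integrate each piece as in \eqref{eq:integral}. Away from the diagonal every piece is smooth and flat at $\tau=0$, so its integral is smooth. Near the diagonal we argue as follows.

To the first piece apply Lemma \ref{lem:integrate} with $z=(\eps,v)$ and $q=Q$. Its integral lies in $\rho_N^{-Q}\CI+(\log\rho_N)\CI$. For the second piece we integrate in $\sigma$. The term $K'$ of Lemma \ref{lem:short} contributes an element of $\rho_N^{-Q}\CI$. To the other term apply Lemma \ref{lem:integrate} with $z=u$, all weights equal to $k$, and $q=km$. This gives an element of $\rho_N^{-Q}(\rho_E^{-km}\CI+(\log\rho_E)\CI)$. The integral of the third piece is smooth and decays exponentially.

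Finally, $K(\tau,0)=tD^*De^{-tD^*D}$, which identifies the restriction to $\eps=0$. This proves part (i) of Theorem \ref{thm:main} for coexact $p$-forms, and by duality for exact $(p+1)$-forms.

\subsection{Harmonic forms}

The following lemma completes part (i).

\begin{lemma}\label{lem:harmonic}
If $p-1$ and $p$ are pure, then the kernel of the orthogonal projection onto $\ker\Box_\eps\cap\Omega^p$ is smooth on $M^2\times[0,1]_\eps$. At $\eps=0$ it is the projection onto $\ker P$.
\end{lemma}

\begin{proof}
The series $\Pi$, $J$, $W$ of \S\ref{sec:formal} now exist in degree $p-1$ as well, and the last summand of \eqref{eq:hodge} is $\im D_{p-1}$. Let $e$ be the orthogonal projection onto it. Given $\gamma_0\in\ker P$, define recursively
\[
 \gamma_i=-e\sum_{j=1}^i(W^2)_j\gamma_{i-j},
\]
where $(W^2)_j$ is the coefficient of $\eps^j$ in $W^2$. The formal series $\gamma=\sum\eps^i\gamma_i$ satisfies $D\gamma=0$ and $W^2\gamma\perp\im D_{p-1}$. In particular $d_\eps J\gamma=0$. If $\beta\in\Omega^{p-1}$, then $\Pi\beta=J\beta'$ for some series $\beta'$, and
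\[
 \langle J\gamma,d_\eps\beta\rangle=\langle J\gamma,d_\eps J\beta'\rangle=\eps^{k_{p-1}}\langle W^2\gamma,D_{p-1}\beta'\rangle=0 .
\]
Hence $\Box_\eps J\gamma=0$ as a formal series.

By Lemma \ref{lem:estimate} in the two degrees, the nonzero spectrum of $\Box_\eps$ on $p$-forms is bounded below by $c\,\eps^{2k'}$, where $k'=\max(k_{p-1},k_p)$. So a Borel sum of $J\gamma$ is within $\cO(\eps^\infty)$ of a harmonic form in $L^2$. Let $\gamma_0$ run through a basis of $\ker P$, and recall that $\dim\ker P=\dim H^p(M;F)$. The orthogonal projection onto the span of the Borel sums has a kernel that is smooth near $\eps=0$, and it differs from the harmonic projection by $\cO(\eps^\infty)$ in operator norm.

The harmonic projection equals $\chi(\eps^{-2k'}\Box_\eps)$ for a fixed cutoff $\chi$. By Proposition \ref{prop:calculus} its kernel is tempered in $\eps$, with values in $\CI(M^2)$. Interpolation as in Step 4 shows that the difference is $\cO(\eps^\infty)$ with all derivatives.
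\end{proof}

In the degrees $0$ and $m$ the harmonic forms do not depend on $\eps$, and they coincide with those of the Rumin complex.

\subsection{The heat trace}

Put $s=t\eps^{-2k}$. The nonzero spectra on coexact $q$-forms and on exact $(q+1)$-forms agree, so
\begin{equation}\label{eq:telescope}
 \Theta(t,\eps)=\sum_{q\le p}(-1)^{p-q}\Tr\big(e^{-s\Box_\eps}|_{\Omega^q}\big).
\end{equation}
This telescoping is used for the Rumin complex in \cite[\S4.2]{AQ}, where it is credited to Branson and Gover. Applying it to the de Rham complex avoids any hypothesis on the lower degrees. By Lemma \ref{lem:short}, $\Theta\in\eps^{-Q}\sigma^{-km}\CI$ wherever $\sigma$ is bounded, and the coefficients $c_j^N(\sigma)$ are local. The $c_j^E(\eps)$ are combinations of classical heat invariants.

It remains to treat the region $\eps\le\tau\le1$, since (III) covers larger times. We use the variational computation of Ray and Singer. From $\eps\pa_\eps d_\eps=[N,d_\eps]$ and Duhamel's formula we find, at fixed $s$,
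\[
 \eps\pa_\eps\Tr\big(e^{-s\Box_\eps}|_{\Omega^q}\big)=m_q+m_{q-1},
\]
where
\[
 m_q=2s\Tr\big(Nd_\eps^*d_\eps e^{-s\Box_\eps}|_{\Omega^q}\big)-2s\Tr\big(Nd_\eps d_\eps^*e^{-s\Box_\eps}|_{\Omega^{q+1}}\big).
\]
The alternating sum in \eqref{eq:telescope} leaves only $m_p$. At fixed $t$, the dependence of $s$ on $\eps$ adds the term $2k\Tr K$. Since $\Tr K=\Tr K^+$ and $k=w_{p+1}-w_p$, we obtain
\begin{equation}\label{eq:variation}
 \eps\pa_\eps\Theta=2\Tr\big((N-w_p)K\big)-2\Tr\big((N-w_{p+1})K^+\big).
\end{equation}
By (I) the right side equals $\tau^{-Q}\phi(\tau,\alpha)$, with $\phi$ smooth on $[0,1]^2$. At $\alpha=0$ the operators $K$ and $K^+$ take values in $E^p$ and $E^{p+1}$, so $\phi(\tau,0)=0$ by purity. Therefore
\[
 \Theta(t,\alpha\tau)=\Theta(t,\tau)-\tau^{-Q}\int_\alpha^1\phi(\tau,\alpha')\,\frac{d\alpha'}{\alpha'}
\]
lies in $\tau^{-Q}\CI([0,1]^2)$. This proves part (ii) of Theorem \ref{thm:main}.

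Two unitary flat bundles of the same rank are locally isomorphic, together with their metrics. So all the coefficients $c_j^E$ and $c_j^N$ of $\Theta^{F_1}-\Theta^{F_2}$ vanish. This difference is then flat at both faces over $t=0$, and so it descends to a smooth function of $(t,\eps)$ that is flat at $t=0$. This proves part (iii). \qed

\begin{remark}\label{rem:impure}
Let $M=M'\times\mathbb S^1$, where $(M',\sH')$ is a contact $3$-manifold. Take $\sH=\sH'\oplus T\mathbb S^1$ and a product metric. Then $H^2(\fg_y)$ has the weights $2$ and $3$, so the degree $1$ is not pure. Let $F$ be pulled back from a nontrivial unitary flat line bundle on the circle, whose Laplacian has lowest eigenvalue $\lambda>0$. Then $\Box_\eps\ge\eps^2\lambda$. Multiplying the coexact $1$-forms of $M'$ by the lowest eigensection gives arbitrarily many coexact eigenvalues of the form $\eps^2\lambda+\cO(\eps^4)$. So the trace of $\exp(-t\eps^{-2k}\Box_\eps)$ on coexact $1$-forms tends to infinity if $k\le1$. Since $\Tr e^{-\Box_\eps}=\cO(\eps^{-Q})$, it tends to zero if $k>1$. No power of $\eps$ gives a finite nonzero limit.
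\end{remark}

\subsection{Mellin transforms}

Both corollaries rest on one computation. Let $\theta(\tau,\eps)$ be either $\Tr K$ or, if $M$ is oriented and $m=2p+1$, the trace of $i^{p+1}*\tau^k\eps^{-k}d_\eps K$. For $\eps\in[0,1]$ put
\[
 \cM(z,\eps)=\int_0^\infty\tau^z\,\theta(\tau,\eps)\,\frac{d\tau}\tau .
\]
By (I)--(III) this converges for large $\operatorname{Re}z$. It extends meromorphically, with at most simple poles, all at integers.

\begin{lemma}\label{lem:mellin}
There are meromorphic functions $\cM_0,\dots,\cM_Q$, with at most simple poles at integers and with local Laurent coefficients at zero, such that uniformly on $|z|=1/8$
\[
 \eps^{-z}\cM(z,\eps)=\eps^{-z}\cM(z,0)+\sum_{j=0}^Q\eps^{j-Q}\cM_j(z)+\cO(\eps^{1/2}).
\]
\end{lemma}

\begin{proof}
Divergent integrals are understood by meromorphic continuation. Taylor expansion at the nilpotent face gives, for $\tau\le1$,
\[
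 \theta=\sum_{j=0}^Q\eps^{j-Q}\theta_j(\sigma)+\theta',\qquad\eps^{j-Q}\theta_j(\sigma)=\tau^{j-Q}\tilde\theta_j(\alpha).
\]
Here $\sigma^{km}\theta_j(\sigma)$ is smooth at $\sigma=0$ and $\tilde\theta_j$ is smooth at $\alpha=0$. The remainder $\theta'$ is $\tau$ times a smooth function of $(\tau,\alpha)$ for $\tau\ge\eps$. For $\tau\le\eps$ it is $\eps\sigma^{-km}$ times a smooth function of $(\sigma,\eps)$. These statements hold pointwise on $M$, before integration, and by Lemma \ref{lem:short} the densities of the $\theta_j$ are local. Hence so are the Laurent coefficients of
\[
 \cM_j(z)=\int_0^1\sigma^z\theta_j(\sigma)\,\frac{d\sigma}\sigma+\int_1^\infty\sigma^z\theta_j(\sigma)\,\frac{d\sigma}\sigma .
\]

Let $|z|=1/8$. The contribution of the $j$-th term to the integral over $\tau\le1$ is
\[
 \eps^{z+j-Q}\cM_j(z)-\int_1^\infty\tau^{z+j-Q}\tilde\theta_j(\eps/\tau)\,\frac{d\tau}\tau
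 =\eps^{z+j-Q}\cM_j(z)+\frac{\tilde\theta_j(0)}{z+j-Q}+\cO(\eps).
\]
The fraction is the contribution of the same term to $\cM(z,0)$. The integrals of $\tau^z\theta'(\tau,\eps)$ and of $\tau^z\theta'(\tau,0)$ over $\tau\le\eps$ are $\cO(\eps^{7/8})$. For $\eps\le\tau\le1$ we have $\theta'(\tau,\eps)-\theta'(\tau,0)=\cO(\tau\alpha)=\cO(\eps)$, which contributes $\cO(\eps^{7/8}|\log\eps|)$. By (III), the integrals over $\tau\ge1$ differ by $\cO(\eps)$. Now multiply by $\eps^{-z}$.
\end{proof}

\section{The $\eta$-invariant of Rumin's complex}

We prove Corollary \ref{cor:eta}. Take $p=n$. Conjugation by $\eps^N$ turns the signature operator of $\bar g_\eps$ into the self-adjoint operator $i^{n+1}*d_\eps$, whose square is $d_\eps^*d_\eps$. Let $\eta_\eps(s)$ be its $\eta$-function. It is regular at zero, and $\eta_\eps(0)=\eta(S^F_\eps)$ because constant rescalings do not change this value.

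The operator $S^F_\sH$ is the constant term of the self-adjoint series $\eps^{-k}\Phi^*(i^{n+1}*d_\eps)\Phi$. So it is formally self-adjoint, and its square is $D^*D$. Let $\eta_\sH(s)$ be its $\eta$-function.

For the second choice of $\theta$ in Lemma \ref{lem:mellin} we have $\theta=\sum_\lambda(\tau^k\lambda)^3e^{-t\lambda^2}$. The sum runs over the nonzero eigenvalues of $\eps^{-k}i^{n+1}*d_\eps$, or of $S_\sH^F$ when $\eps=0$. Hence
\[
 \eps^{-ks}\cM(ks,\eps)=\tfrac1{2k}\Gamma\big(\tfrac{s+3}2\big)\,\eta_\eps(s),\qquad
 \cM(ks,0)=\tfrac1{2k}\Gamma\big(\tfrac{s+3}2\big)\,\eta_\sH(s).
\]
Divide the formula of Lemma \ref{lem:mellin} by the Gamma factor, and take the constant Laurent coefficient at $s=0$ by Cauchy's formula. We find
\begin{equation}\label{eq:eta}
 \eta(S^F_\eps)=\FP_{s=0}\eta_\sH(s)-k\log\eps\,\Res_{s=0}\eta_\sH(s)+\sum_{j=0}^Qc_j\eps^{j-Q}+\cO(\eps^{1/2}),
\end{equation}
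with local coefficients $c_j$.

Apply the signature theorem of \cite{APS}, with coefficients in $F$, to the cylinder $M\times[0,1]$. It shows that $\eta(S_\eps^F)-\eta(S_1^F)$ is a constant multiple of the integral of the transgression of the $L$-form between the Levi-Civita connections of $g_1$ and $g_\eps$. Both $g_\eps$ and its inverse are Laurent polynomials in $\eps$. So the same is true of the connection, of the transgression, and of $\eta(S^F_\eps)$. The logarithmic term in \eqref{eq:eta} must therefore vanish. Thus $\eta_\sH$ is regular at zero, and
\[
 \FP_{\eps=0}\eta(S^F_\eps)=\eta(S_\sH^F)+c_Q .
\]

Since $F$ is unitary, $c_Q$ is $\rank(F)$ times its value for the trivial line bundle. This gives the formula for $\rho(F)$. If $n$ is even and the bundle is trivial, then complex conjugation reverses the sign of $i^{n+1}*d_\eps$. Hence $\theta=0$ and $\eta(S_\eps)=0$. It follows that $c_Q=0$ for every unitary $F$, and that $\eta(S_\sH^F)=\eta(S_\eps^F)=\rho(F)$. \qed

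\section{Determinants and analytic torsion}

We prove Corollary \ref{cor:torsion}. Let $\zeta_{p,\eps}$ be the zeta function of the nonzero spectrum of $d_\eps^*d_\eps$ on $p$-forms. By part (ii) of Theorem \ref{thm:main}, both $\zeta_{p,\eps}$ and $\zeta_p$ are regular at zero. For $\theta=\Tr K$ we have
\[
 \eps^{-2k_ps}\cM(2k_ps,\eps)=\frac{\Gamma(s+1)}{2k_p}\,\zeta_{p,\eps}(s),\qquad
 \cM(2k_ps,0)=\frac{\Gamma(s+1)}{2k_p}\,\zeta_p(s).
\]
Divide the formula of Lemma \ref{lem:mellin} by the Gamma factor and take the coefficient of $s$. This gives the asymptotics of the determinant in any pure degree,
\begin{equation}\label{eq:det}
 \zeta_{p,\eps}'(0)=\zeta_p'(0)-2k_p\zeta_p(0)\log\eps+\sum_{j=0}^Qc_{p,j}\eps^{j-Q}+\cO(\eps^{1/2}),
\end{equation}
with local coefficients $c_{p,j}$.

Next we compare the $L^2$ norms on cohomology. Let $\gamma$ be a harmonic form of degree $q$ of the Rumin complex. Its cohomology class is that of $\iota\gamma$, and $\eps^N\iota\gamma=\eps^{w_q}\iota_\eps\gamma$. By Lemma \ref{lem:harmonic}, the harmonic projection of $\iota_\eps\gamma$ is $\gamma+\cO(\eps)$. So the $L^2$ norm of this class for $\bar g_\eps$ is $\eps^{w_q-Q/2}(\|\gamma\|+\cO(\eps))$. Write $b_q=\dim H^q(M;F)$. Since $m$ is odd we have $\sum(-1)^qb_q=0$, and on the determinant line
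\[
 \log|\cdot|_{\bar g_\eps}=\log|\cdot|_\sH+\log\eps\sum_q(-1)^qw_qb_q+\cO(\eps).
\]

Combining this with \eqref{eq:det}, the Ray--Singer norm of $\bar g_\eps$ satisfies
\begin{multline*}
 \log\|\cdot\|_{RS}=\log\|\cdot\|_\sH+\log\eps\,\Big(\sum_q(-1)^qw_qb_q-\sum_p(-1)^pk_p\zeta_p(0)\Big)\\
 +\frac12\sum_{j=0}^Q\eps^{j-Q}\sum_p(-1)^pc_{p,j}+\cO(\eps^{1/2}).
\end{multline*}
In odd dimensions the Ray--Singer norm of any flat bundle is independent of the Riemannian metric \cite[Theorem 0.1]{BZ}. So the left side does not depend on $\eps$. The coefficient of $\log\eps$ must vanish, which is \eqref{eq:kappa}. The constant terms give
\[
 \log\|\cdot\|_{RS}-\log\|\cdot\|_\sH=\frac12\sum_p(-1)^pc_{p,Q}.
\]
The right side is local. For unitary $F$ it is $\rank(F)$ times its value for the trivial line bundle.

Finally let $M$ be a contact manifold. The torsion function of \cite[\S1]{RS} is
\[
 \kappa(s)=\frac12\sum_q(-1)^{q+1}w_q\,\zeta(\Delta_q)(s),
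\]
where $\Delta_q$ is the fourth order Laplacian of the contact complex and $\zeta(\Delta_q)$ includes the constant $b_q$. In our notation
\[
 \zeta(\Delta_q)(s)=b_q+\zeta_q(2s/k_q)+\zeta_{q-1}(2s/k_{q-1}),
\]
with the terms $\zeta_{-1}$ and $\zeta_m$ omitted. Since $w_{p+1}-w_p=k_p$, we obtain
\[
 2\kappa(0)=\sum_p(-1)^pk_p\zeta_p(0)-\sum_q(-1)^qw_qb_q ,
\]
which is zero by \eqref{eq:kappa}. \qed

\end{document}
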